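\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}

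\title[Divisors of one-sided ideals in HNP rings]{Divisors of One-Sided Ideals in Arbitrary Hereditary Noetherian Prime Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The divisor $\partial I$ of an essential right ideal $I$ in an HNP ring $R$ records the composition factors of $R/I$. Without assuming boundedness, we prove that $\partial$ is faithful, determine its image, and give a closed formula for the divisor of a product. A theorem of Vitas asserts that, for bounded rings, multiplication of ideals extends to a category of all divisors. We show that this is not so, find the largest category of divisors to which it extends additively, and prove that the extension is unique. The category of one-sided ideals is then identified with an explicit category of monotone maps between sets of integers.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
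\section{Introduction}

The ideal theory of a Dedekind domain consists of three statements: a fractional ideal is determined by its divisor, every divisor occurs, and divisors add when ideals are multiplied. For Dedekind prime rings there is a classical noncommutative version of this theory. Its one-sided part takes place in a category, whose objects are equivalent orders and whose morphisms are fractional ideals \cite[\S 5.2]{McR}, \cite[\S 22]{Re}.

Hereditary noetherian prime (HNP) rings form a wider class. Their modules are well understood \cite{LR}, and so are factorizations of elements in the bounded case \cite{Sm1}. Their ideals, however, need not be invertible and need not commute. Rump and Yang \cite{RY,Ru} showed that multiplication of two-sided ideals can nevertheless be described by divisors, and that it turns into composition of functions; see \cite{Sm2} for an exposition.

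A one-sided theory was recently proposed by Vitas \cite{Vi}. Let $\Div(S)$ be the free abelian group on the simple right $S$-modules. Each fractional right $S$-ideal $I$ has a divisor $\partial I\in\Div(S)$, which for $I\subseteq S$ is the sum of the composition factors of $S/I$. For \emph{bounded} HNP rings $R$ and $S$, \cite[Theorem 2]{Vi} shows that $\partial$ is injective on fractional $(R,S)$-ideals. Further, \cite[Theorem 1]{Vi} asserts that there is a unique composition
\[ \circ\colon \Div(R)\times\Div(S)\to\Div(S), \]
subject to an additivity condition and a normalization, under which all divisors form a category and $\partial(JI)=\partial J\circ\partial I$. The second assertion needs a correction. We will see in Proposition \ref{no-go} that no such category exists as soon as one of the rings has a proper finite overring, which already happens for hereditary orders in $M_2(\mathbb Q)$.

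In this paper, we will find the correct category of divisors, remove the boundedness hypothesis, and determine the image of $\partial$. All rings are HNP orders in a fixed simple artinian ring $Q$. An \emph{$(R,S)$-lattice} is a fractional right $S$-ideal $I$ with $RI\subseteq I$. It is a \emph{fractional $(R,S)$-ideal} if it is also finitely generated over $R$, and we call $R$ and $S$ \emph{connected} if such an ideal exists. For connected bounded rings, every lattice is a fractional ideal.

To state the results we need one construction. An unfaithful simple $R$-module $V$ has a rank $\rho(R,V)$, the length of $R/\ann V$, and a predecessor $V^-$, the unique simple module with $\Ext^1_R(V^-,V)\neq0$. On the pairs $(V,k)$, where $V$ is a simple $R$-module and $k\in\Z$, draw the arrows
\begin{equation}\label{arrow}
(V,k)\longrightarrow\big(V^-,\,k+\rho(R,V)\big)\qquad(V\text{ unfaithful}).
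\end{equation}
The components of this graph are directed paths, which we call \emph{strings}. Now let $K$ be an $(R,S)$-lattice and $U$ a simple $S$-module. We will show that $U$ is a composition factor of $V\otimes_RK$ for exactly one simple $R$-module $V$, and that the string $\Sigma_R(U)$ through $(V,\partial K(U))$ does not depend on $K$. A divisor $D\in\Div(S)$ is \emph{$R$-admissible} if, for every $U$, the string $\Sigma_R(U)$ has a point of the form
\[ \big(f_D(U),\,D(U)\big). \]
This point is unique, so it defines a simple $R$-module $f_D(U)$. Let $\Div(R,S)$ be the set of $R$-admissible divisors; it is empty by convention if there is no $(R,S)$-lattice.

\begin{mainthm}\label{thm-image}
Let $R$ and $S$ be HNP rings for which an $(R,S)$-lattice exists.
\begin{enumerate}
\item Two $(R,S)$-lattices satisfy $I\subseteq J$ if and only if $\partial I\geq\partial J$. In particular, $\partial$ is injective on $(R,S)$-lattices.
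\item A divisor $D\in\Div(S)$ is the divisor of an $(R,S)$-lattice if and only if it is $R$-admissible and
\begin{equation}\label{monotone}
D(U)\leq D(U^-)+\rho(S,U)\quad\text{for all unfaithful simple }U.
\end{equation}
\item Suppose that $K$ is a fractional $(R,S)$-ideal. An $(R,S)$-lattice $I$ is a fractional $(R,S)$-ideal if and only if $\partial I(U)=\partial K(U)$ for all faithful simple $S$-modules $U$.
\end{enumerate}
\end{mainthm}

Admissible divisors can be composed, and they cannot be replaced by any larger sets of divisors.

\begin{mainthm}\label{thm-category}
For $Y\in\Div(R)$ and $D\in\Div(R,S)$, put
\begin{equation}\label{circ}
(Y\circ D)(U)=D(U)+Y\big(f_D(U)\big).
\end{equation}
\begin{enumerate}
\item With $\Div(R,S)$ as the set of morphisms from $S$ to $R$, the HNP rings in $Q$ form a category under $\circ$. The map $Y\mapsto Y\circ D-D$ is additive, and $\partial$ is a faithful functor from lattices to divisors.
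\item Let $\Ccal$ be the class of all HNP rings connected to a given one. Suppose that for $R,S\in\Ccal$ we have subsets $H(R,S)\subseteq\Div(S)$ and maps $\diamond\colon\Div(R)\times H(R,S)\to\Div(S)$ such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item the maps $Y\mapsto Y\diamond D-D$ are additive,
\item the sets $H(R,S)$ form a category under $\diamond$,
\item $\partial$ is a functor from lattices to this category.
\end{enumerate}
Then $H(R,S)\subseteq\Div(R,S)$, and $\diamond$ is the restriction of $\circ$.
\end{enumerate}
\end{mainthm}

For bounded rings, Theorem \ref{thm-category} takes the place of \cite[Theorem 1]{Vi}. For unbounded rings, condition (C3) refers to all lattices. If it is imposed only on fractional ideals, we still obtain uniqueness on a natural subcategory (Proposition \ref{frac-unique}), but we do not claim maximality.

Our last theorem describes the whole category of one-sided ideals, objects included. The predecessor relation divides the simple modules into finite \emph{towers}, each of which is a cycle tower or a faithful tower (see Section \ref{sec-prelim}).

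\begin{mainthm}\label{thm-model}
Let $\Ccal$ be the class of HNP rings connected to an HNP ring $B$. For a tower $\tau$ of $B$, put $r_\tau=\sum_{U\in\tau}\rho(B,U)$ if $\tau$ is a cycle tower, and $r_\tau=0$ if it is faithful. One can attach to every $R\in\Ccal$ a family $(X_\tau(R))_\tau$ of nonempty subsets of $\Z$ so that the following hold.
\begin{enumerate}
\item The $(R,S)$-lattices correspond bijectively to the families of nondecreasing maps $F_\tau\colon X_\tau(S)\to X_\tau(R)$ such that
\[ F_\tau(x+r_\tau)=F_\tau(x)+r_\tau \]
and almost all $F_\tau$ are identity maps. Multiplication of lattices corresponds to composition of maps. A lattice is a fractional $(R,S)$-ideal if and only if $F_\tau$ preserves the largest element for every faithful $\tau$.
\item A family $(X_\tau)_\tau$ of nonempty subsets of $\Z$ comes from a ring in $\Ccal$ if and only if $X_\tau+r_\tau=X_\tau$ for cycle towers, $X_\tau$ is finite for faithful towers, and $X_\tau=X_\tau(B)$ for almost all $\tau$.
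\end{enumerate}
\end{mainthm}

The main tool is Goodearl's localization at a single simple module \cite{Go}, which exists also for faithful modules. Over such a localization the lattices form a chain (Proposition \ref{chain}), much like the lattices over a classical local hereditary order \cite[\S 39]{Re}. The idea of viewing ideals as functions is due to Rump and Yang. From \cite{Vi} we take the divisor map, Proposition \ref{product}, and the strategy of proving uniqueness by enlarging $S$ and shrinking $R$. The proofs do not depend on the results of \cite{Vi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}

We fix a simple artinian ring $Q$, and the word \emph{unit} means a unit of $Q$. An \emph{HNP ring} is a hereditary noetherian prime subring $R\neq Q$ whose ring of quotients is $Q$; in particular, it is not artinian. An \emph{overring} of $R$ is a ring $T$ with $R\subseteq T\subsetneq Q$. Modules are right modules unless stated otherwise. We write $\M_R$ for the set of isomorphism classes of simple $R$-modules, and do not distinguish a simple module from its class.

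We will use the following standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item Simple modules are torsion, and finitely generated torsion modules have finite length. If $V\in\M_R$ is unfaithful, then $\mm_V=\ann V$ is a maximal ideal and $R/\mm_V$ is simple artinian, of length $\rho(R,V)$ \cite[\S 12]{LR}. For faithful $V$ we put $\rho(R,V)=\infty$.

\item An overring $T$ of $R$ is an HNP ring. It \emph{kills} $V\in\M_R$ if $V\otimes_RT=0$. The map $V\mapsto V\otimes_RT$ is a bijection from the simple modules that are not killed onto $\M_T$. For every proper subset $\V\subsetneq\M_R$, exactly one overring $R(\V)$ kills precisely the members of $\V$. See \cite{Go} and \cite[Theorems 13.8 and 13.12]{LR}.

\item For each unfaithful $V\in\M_R$ there is exactly one $V^-\in\M_R$ with $\Ext^1_R(V^-,V)\neq0$, and the map $V\mapsto V^-$ is injective. The classes of the equivalence relation generated by $V\sim V^-$ are finite and are called \emph{towers}. Thus a tower is either a \emph{cycle tower}, whose members are unfaithful and cyclically permuted by $V\mapsto V^-$, or a \emph{faithful tower} $V,V^-,V^{--},\dots$, which ends with its only faithful member. See \cite[\S\S 15, 19]{LR}, or the summary in \cite[\S 2]{Sm1}.

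\item Let $V\in\M_R$ and $1\leq k<\rho(R,V)$. By the density theorem, there is a right ideal $A$ with $R/A\cong V^{(k)}$. Every such $A$ satisfies $RA=R$, since otherwise $RA=\mm_V$ and $\rho(R,V)\leq k$. Hence the idealizer $\I_R(A)=\{x\in R\mid xA\subseteq A\}$ is an HNP ring \cite[Theorem 4.19]{LR}. The same holds for left ideals.

\item The functor $\Ext^1_R(-,R)$ is a duality between left and right modules of finite length, as one sees by dualizing a projective resolution twice. For an essential left ideal $A$, put $A^*=\{q\in Q\mid Aq\subseteq R\}$. This is a finitely generated right module containing $R$, and $A^*/R\cong\Ext^1_R(R/A,R)$. The dual basis lemma gives $1\in A^*A$.
\end{enumerate}

Finitely generated left $R$-submodules of $Q$ are projective, so every left $R$-submodule $I\subseteq Q$ is flat. For right $R$-submodules $J,J'\subseteq Q$ we therefore have
\[ J\otimes_RI\cong JI\quad\text{and}\quad (J\cap J')I=JI\cap J'I, \]
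and $(J/J')\otimes_RI\cong JI/J'I$ if $J'\subseteq J$.

A \emph{fractional right $S$-ideal} is a finitely generated $S$-submodule $I\subseteq Q$ containing a unit. Here finite generation is equivalent to $aI\subseteq S$ for some unit $a$. Sums and intersections of two fractional right ideals are again fractional right ideals. We put $O_l(I)=\{q\in Q\mid qI\subseteq I\}$. Let $\Lcal(R,S)$ be the set of $(R,S)$-lattices, that is, of fractional right $S$-ideals $I$ with $R\subseteq O_l(I)$. Let $\Ical(R,S)\subseteq\Lcal(R,S)$ be the set of fractional $(R,S)$-ideals. Clearly
\[ \Lcal(P,R)\,\Lcal(R,S)\subseteq\Lcal(P,S), \]
and likewise for $\Ical$. If $T$ is an overring of $S$, then $T\in\Lcal(S,T)$. We call $T$ a \emph{finite} overring if it is finitely generated over $S$ on both sides.

Being connected is an equivalence relation; only symmetry needs a proof. Let $I\in\Ical(R,S)$, and take units $a,b,c$ with $aI\subseteq S$, $Ib\subseteq R$, and $c\in I$. Then $aRc\subseteq S$ and $cSb\subseteq R$. For a unit $e\in aR\cap bR$ we get $c(SeR)\subseteq R$ and $(SeR)c\subseteq S$, so $SeR\in\Ical(S,R)$.

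In (F4) we have $A\in\Ical(\I_R(A),R)$, so the idealizer is connected to $R$. A maximal right ideal $J$ of $R$ is two-sided if $\rho(R,R/J)=1$, and is covered by (F4) otherwise. Hence
\begin{equation}\label{max-ideal}
\text{every maximal right ideal of $R$ lies in $\Ical(P,R)$ for some $P$.}
\end{equation}

We regard a divisor as a finitely supported function $\M_S\to\Z$, and order divisors coefficientwise. For a module $N$ of finite length, $[N]\in\Div(S)$ is the sum of its composition factors. The divisor of a fractional right $S$-ideal $I$ is
\[ \partial I=[S/(I\cap S)]-[I/(I\cap S)]. \]
By the Jordan--H\"older theorem, $[I/I']=\partial I'-\partial I$ whenever $I'\subseteq I$. For $I\in\Lcal(R,S)$, the exact functor $-\otimes_RI$ sends $R/J$ to $I/JI$, so it preserves finite length. It induces an additive map $\Div(R)\to\Div(S)$, written $Y\mapsto Y\otimes I$.

\begin{proposition}[{cf.\ \cite[Proposition 2.5]{Vi}}]\label{product}
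If $J$ is a fractional right $R$-ideal and $I\in\Lcal(R,S)$, then $\partial(JI)=\partial J\otimes I+\partial I$.
\end{proposition}

\begin{proof}
With $J'=J\cap R$, we have
\[ \partial J\otimes I=[I/J'I]-[JI/J'I]=\partial(JI)-\partial I.\qedhere \]
\end{proof}

We can now see why some divisors have to be excluded.

\begin{proposition}\label{no-go}
Suppose that a class $\Ccal$ as in Theorem \ref{thm-category} contains a ring $R$ and a finite overring $S\neq R$. Then there are no maps $\circ\colon\Div(P)\times\Div(P')\to\Div(P')$, for $P,P'\in\Ccal$, under which all divisors form a category and $\partial$ is a functor on fractional ideals.
\end{proposition}

\begin{proof}
Assume that such maps exist. The identity morphisms are $0_R=\partial R$ and $0_S=\partial S$. The left unit law gives $0_S\circ0_R=0_R$. By (F2), the ring $S$ kills some simple module $V=R/J$, which means that $JS=S$. By \eqref{max-ideal} and $S\in\Ical(R,S)$, functoriality gives $V\circ0_S=\partial(JS)=0_S$. Therefore,
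\[ (V\circ0_S)\circ0_R=0_R,\qquad\text{whereas}\qquad V\circ(0_S\circ0_R)=V\circ0_R=V.\qedhere \]
\end{proof}

\begin{example}\label{ex-matrix}
Let $\Delta=\Z_{(p)}$. The proof above applies to
\[ R=\begin{bmatrix}\Delta&p\Delta\\ \Delta&\Delta\end{bmatrix},\qquad S=M_2(\Delta),\qquad J=\begin{bmatrix}\Delta&p\Delta\\ \Delta&p\Delta\end{bmatrix}. \]
Both rings are bounded, so this contradicts \cite[Theorem 1]{Vi}. The proof of associativity in \cite[Proposition 6.1]{Vi} uses a finite overring of $S$ containing $O_l(I)$, where $I$ is only a left module over a subring of $S$. Such an overring need not exist.
\end{example}

We end this section with localization. For $U\in\M_S$ and a fractional right $S$-ideal $I$, put
\[ S_U=S(\M_S\setminus\{U\})\quad\text{and}\quad I_U=IS_U. \]
The ring $S_U$ has only one simple module. If $N$ has finite length, then the length of $N\otimes_SS_U$ is $[N](U)$.

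\begin{lemma}\label{local}
Let $S$ be an HNP ring and $T$ an overring of $S$.
\begin{enumerate}
\item Every fractional right $S$-ideal satisfies $I=\bigcap_UI_U$.
\item We have $T\subseteq S_U$ if and only if $T$ does not kill $U$. In this case $S_U=T_{U\otimes T}$. The ring $T$ is the intersection of these $S_U$.
\item If $T$ does not kill $U$, then $U\otimes T$ is uniform as an $S$-module, with socle $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $q\in\bigcap_UI_U$, then $(qS+I)/I$ has finite length and is killed by every $S_U$. Hence it is zero.

(b) If $T$ kills $U$, then so does every overring of $T$. If it does not, then $T_{U\otimes T}$ kills precisely the simple $S$-modules other than $U$, so it equals $S_U$. The last claim is (a) for the ring $T$.

(c) Write $U\otimes T\cong T/A$, and let $N_1,N_2\subseteq T$ be $S$-submodules strictly containing $A$. Then $N_iT=T$, so $(N_1\cap N_2)T=T\neq AT$. Thus $N_1\cap N_2\neq A$, which proves uniformity. The image of $U$ generates $U\otimes T$ over $T$, so it is nonzero and is the socle.
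\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elementary Case}

We call an HNP ring $\Lambda$ \emph{elementary} if it has only one simple module, and then identify $\Div(\Lambda)$ with $\Z$. In this section, we will determine $\Lcal(R,\Lambda)$. This applies to the rings $\Lambda=S_U$, for which $\partial(I_U)=\partial I(U)$ by Proposition \ref{product}.

\begin{lemma}\label{morita}
Let $\Lambda$ be elementary with simple module $U$, and let $L\in\Lcal(R,\Lambda)$. There is exactly one $V\in\M_R$ with $V\otimes_RL\neq0$. Moreover,
\begin{enumerate}
\item $V\otimes_RL\cong U$ and $O_l(L)=R_V$;
\item there is $L^{-1}\in\Lcal(\Lambda,R_V)$ with $LL^{-1}=R_V$ and $L^{-1}L=\Lambda$;
\item the right $R$-module $\Hom_\Lambda(L,U)$ is uniform, with socle $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Lambda$-module $L$ is finitely generated, projective, and nonzero. It maps onto the only simple module, so it is a progenerator. Thus $O=O_l(L)\cong\End_\Lambda(L)$ is Morita equivalent to $\Lambda$, by means of $L$ and $L^{-1}=\{q\in Q\mid qL\subseteq\Lambda\}$. In particular, $O$ is an overring of $R$ whose only simple module is $\Hom_\Lambda(L,U)$. By (F2), we have $O=R_V$ for a unique $V$, and $\Hom_\Lambda(L,U)\cong V\otimes_RO$. Now (c) follows from Lemma \ref{local}(c). The remaining claims follow from $W\otimes_RL\cong(W\otimes_RO)\otimes_OL$ for $W\in\M_R$.
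\end{proof}

\begin{definition}
We denote the module $V$ in Lemma \ref{morita} by $f_L$, and call $\pi_L=(f_L,\partial L)\in\M_R\times\Z$ the \emph{position} of $L$. For arbitrary $S$, $I\in\Lcal(R,S)$, and $U\in\M_S$, we put
\[ f_I(U)=f_{I_U}\quad\text{and}\quad\pi_I(U)=\pi_{I_U}=\big(f_I(U),\partial I(U)\big). \]
We also write $(V,k)+n$ for $(V,k+n)$.
\end{definition}

\begin{proposition}\label{formula}
Let $I\in\Lcal(R,S)$ and $U\in\M_S$.
\begin{enumerate}
\item For $Y\in\Div(R)$ we have $(Y\otimes I)(U)=Y(f_I(U))$. The map $f_I\colon\M_S\to\M_R$ has finite fibres.
\item For a fractional right $R$-ideal $J$ we have
\[ \partial(JI)(U)=\partial I(U)+\partial J(f_I(U)). \]
If $J\in\Lcal(P,R)$, then $\pi_{JI}(U)=\pi_J(f_I(U))+\partial I(U)$.
\item $O_l(I)=\bigcap_{U\in\M_S}R_{f_I(U)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $V\in\M_R$, the multiplicity of $U$ in $V\otimes I$ is the length of $V\otimes I_U$. By Lemma \ref{morita}, this is $1$ if $V=f_I(U)$ and $0$ otherwise. Since $V\otimes I$ has finite length, (a) follows. The first formula in (b) is now Proposition \ref{product}. Applying (a) to $Y\otimes JI=(Y\otimes J)\otimes I$ gives $f_{JI}=f_J\circ f_I$, and hence the second formula. Finally, $O_l(I)=\bigcap_UO_l(I_U)$ by Lemma \ref{local}(a), which gives (c).
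\end{proof}

\begin{lemma}\label{pred}
Let $W\in\M_R$ be unfaithful, and regard $\mm=\mm_W$ as an $(R,R)$-lattice. Then $\pi_\mm(W)=(W^-,\rho(R,W))$. For $U\neq W$ we have $\mm R_U=R_U$, and hence $\pi_\mm(U)=(U,0)$.
\end{lemma}

\begin{proof}
Since $R/\mm\cong W^{(\rho(R,W))}$, only $f_\mm(W)=W^-$ needs a proof. Let $V=R/A$ be simple. Then $\Ext^1_R(V,W)$ is the cokernel of
\[ \Hom_R(R/\mm,W)\to\Hom_R(A/A\mm,W). \]
As $R/\mm$ is simple artinian, this cokernel is nonzero if and only if the kernel $(A\cap\mm)/A\mm$ of $A/A\mm\to R/\mm$ is nonzero. This kernel is a direct sum of copies of $W$, and it is a submodule of $V\otimes\mm\cong\mm/A\mm$. The quotient $\mm/(A\cap\mm)\cong V\mm$ is zero if $V=W$, and is $V$ otherwise. So $W$ is a composition factor of $V\otimes\mm$ if and only if $\Ext^1_R(V,W)\neq0$.
\end{proof}

The next proposition is the key step of the paper.

\begin{proposition}\label{chain}
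If $\Lambda$ is elementary, then $\Lcal(R,\Lambda)$ is totally ordered by inclusion. Let $L\in\Lcal(R,\Lambda)$ and $V=f_L$.
\begin{enumerate}
\item If $V$ is faithful, then $L$ is the smallest lattice.
\item If $V$ is unfaithful, then $\mm_VL$ is the largest lattice strictly contained in $L$. Its position is $(V^-,\partial L+\rho(R,V))$.
\item If $V=W^-$ for an unfaithful $W$, then $L=\mm_WL'$ for a lattice $L'$ with $f_{L'}=W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the simple $\Lambda$-module. For any lattices $L'\subsetneq L$, the set $\Hom_\Lambda(L/L',U)$ is a nonzero $R$-submodule of $\Hom_\Lambda(L,U)$. If $L_1$ and $L_2$ were incomparable, then for $L=L_1+L_2$ the submodules $\Hom_\Lambda(L/L_i,U)$ would be nonzero with zero intersection. This contradicts Lemma \ref{morita}(c), so the order is total.

(a) Suppose that $L'\subsetneq L$. Then $\Hom_\Lambda(L/L',U)$ contains the socle $V$ of $\Hom_\Lambda(L,U)$, and is finite-dimensional over the division ring $\End_\Lambda(U)$. This division ring acts by $R$-endomorphisms, so $V$ is a subspace, with a basis $v_1,\dots,v_n$. Then $\ann V=\bigcap_i\ann v_i$ is an essential right ideal. Thus $V$ is unfaithful.

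(b) Put $\rho=\rho(R,V)$. The $\Lambda$-module $L/\mm_VL\cong(R/\mm_V)\otimes L$ has length $\rho$. The ring $R/\mm_V$ is a $\rho\times\rho$ matrix ring, and its matrix units split any sub-bimodule of $L/\mm_VL$ into $\rho$ isomorphic $\Lambda$-modules. So the length of a sub-bimodule is $0$ or $\rho$, and no lattice lies strictly between $\mm_VL$ and $L$. Since the order is total, the first claim follows. The position is given by Proposition \ref{formula}(b) and Lemma \ref{pred}.

(c) By Lemma \ref{pred}, the lattice $G=\mm_WR_W\in\Lcal(R,R_W)$ has $f_G=V$. Lemma \ref{morita} gives $G^{-1}\in\Lcal(R_W,R_V)$ and $L\in\Lcal(R_V,\Lambda)$. Hence $L'=G^{-1}L$ is an $(R_W,\Lambda)$-lattice. From $R_W\subseteq O_l(L')$ and Lemma \ref{local}(b) we get $f_{L'}=W$. Finally, $\mm_WL'=GL'=R_VL=L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Injectivity and Image of $\partial$}

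By (F3), every point of the graph \eqref{arrow} has at most one incoming and at most one outgoing arrow, and the second coordinate strictly increases along arrows. So a point of a string is determined by its second coordinate. The first coordinates of a string run through a tower. The string is infinite in both directions for a cycle tower. For a faithful tower it is finite, and its last point is the one with a faithful first coordinate. Translates of strings are strings.

We first show that the strings $\Sigma_R(U)$ of the introduction are well defined.

\begin{theorem}\label{string}
Suppose that $\Lcal(R,S)\neq\emptyset$, and let $U\in\M_S$. Then
\[ \Sigma_R(U)=\{\pi_I(U)\mid I\in\Lcal(R,S)\} \]
is a string. If $\pi_I(U)$ is not its first point, then there is a lattice $I'\supseteq I$ with $\partial I'(U)<\partial I(U)$.
\end{theorem}

\begin{proof}
Let $I,J\in\Lcal(R,S)$. By Proposition \ref{chain}, we may assume that $J_U\subseteq I_U$. The quotient has finite length, so $J_U$ is reached from $I_U$ by finitely many steps $L\mapsto\mm_{f_L}L$. Each step moves the position along an arrow. Hence $\Sigma_R(U)$ is contained in a string. If $V=f_I(U)$ is unfaithful, then $\pi_{\mm_VI}(U)$ is the point following $\pi_I(U)$. So $\Sigma_R(U)$ contains all points after any of its points.

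Now suppose that $\pi_I(U)$ has an incoming arrow, so that $f_I(U)=W^-$ for an unfaithful $W$. By Proposition \ref{chain}, we have $I_U=\mm_WL'$ with $L'\supsetneq I_U$. By (F5), $\mm_W^*$ is an $(R,R)$-lattice containing $R$. Then $I'=\mm_W^*I$ contains $I$, and
\[ I'_U=\mm_W^*\mm_WL'\supseteq L'\supsetneq I_U. \]
Thus $\partial I'(U)<\partial I(U)$. It follows that $\Sigma_R(U)$ also contains the point preceding $\pi_I(U)$, so it is the whole string.
\end{proof}

Consequently, $D\in\Div(S)$ is $R$-admissible if and only if for every $U$ there is a lattice $I$ with $\partial I(U)=D(U)$, and then $f_D(U)=f_I(U)$. In particular, $\partial I$ is admissible and $f_{\partial I}=f_I$. If $T$ is an overring of $S$ that does not kill $U$, then $\pi_{IT}(U\otimes T)=\pi_I(U)$, and so
\begin{equation}\label{string-overring}
\Sigma_R(U\otimes T)=\Sigma_R(U).
\end{equation}

We call a divisor \emph{monotone} if it satisfies \eqref{monotone}. For a fractional right $S$-ideal $I$ and an unfaithful $U\in\M_S$, Proposition \ref{formula}(b) and Lemma \ref{pred} give
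\begin{equation}\label{rank}
\operatorname{length}(I/I\mm_U)=\partial(I\mm_U)(U)-\partial I(U)=\rho(S,U)+\partial I(U^-)-\partial I(U).
\end{equation}
This is a form of the known rule for the change of ranks in a submodule (\cite[\S 32]{LR}, \cite[\S 2]{Sm1}). It shows that $\partial I$ is monotone.

\begin{proof}[Proof of Theorem \ref{thm-image}]
(a) If $I\subseteq J$, then $\partial I-\partial J=[J/I]\geq0$. Conversely, suppose that $\partial I\geq\partial J$. The lattices $I_U$ and $J_U$ are comparable by Proposition \ref{chain}, and $\partial(I_U)\geq\partial(J_U)$, so $I_U\subseteq J_U$. Lemma \ref{local}(a) gives $I\subseteq J$.

(b) We have just seen that the conditions are necessary. Let $D$ be admissible and monotone. If a lattice $I$ has $\partial I(U)>D(U)$, then $\pi_I(U)$ is not the first point of $\Sigma_R(U)$. By Theorem \ref{string}, we can enlarge $I$ so that $\partial I(U)$ decreases, while no coefficient increases. After finitely many such steps we have $\partial I\leq D$. Among all lattices with this property, choose $I$ so that
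\[ E=D-\partial I\geq0 \]
has the least sum of coefficients. Assume that $E\neq0$.

We claim that $\Hom_S(I,U)\neq0$ for some $U$ in the support of $E$. Suppose not, and let $E(U)>0$. The module $I$ is isomorphic to a nonzero right ideal, so it maps onto every faithful simple module. Hence $U$ is unfaithful and $I=I\mm_U$. By \eqref{rank},
\begin{equation}\label{zero-rank}
\rho(S,U)+\partial I(U^-)-\partial I(U)=0.
\end{equation}
Since $D$ is monotone, this gives $E(U^-)\geq E(U)>0$. So the injective map $U\mapsto U^-$ permutes the finite support of $E$. Summing \eqref{zero-rank} over the support gives $\sum\rho(S,U)=0$, which is absurd. This proves the claim.

Fix such a $U$, and put $V=f_I(U)$. The string $\Sigma_R(U)$ has a point with second coordinate $D(U)>\partial I(U)$. Hence $V$ is unfaithful and
\[ \rho(R,V)\leq E(U). \]
Since $U$ embeds in $U\otimes S_U$, the nonzero $R$-module $\Hom_S(I,U)$ embeds in $\Hom_{S_U}(I_U,U\otimes S_U)$. By Lemma \ref{morita}(c), it contains a copy of $V$. So some nonzero homomorphism $I\to U$ vanishes on $\mm_VI$.

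Let $I'$ be the intersection of the kernels of all homomorphisms $I\to U$ that vanish on $\mm_VI$. It is an $(R,S)$-lattice with $\mm_VI\subseteq I'\subsetneq I$. The module $I/I'$ has finite length and embeds in a product of copies of $U$, so $I/I'\cong U^{(j)}$ with $j\geq1$. The multiplicity of $U$ in $I/\mm_VI$ is $\rho(R,V)$, so $j\leq\rho(R,V)\leq E(U)$. Thus $\partial I'=\partial I+jU\leq D$, contrary to the choice of $I$. We conclude that $D=\partial I$.

(c) Let $I\in\Ical(R,S)$ and $J\in\Lcal(R,S)$. The bimodule $I/(I\cap J)$ is torsion on the right and finitely generated on the left. Its right annihilator is the intersection of the annihilators of finitely many left generators, so it is nonzero. Hence, for a faithful $U\in\M_S$,
\[ \partial I(U)=\partial(I\cap J)(U)\geq\partial J(U). \]
As $J$ was arbitrary, $\pi_I(U)$ is the last point of $\Sigma_R(U)$. The same holds for $K$, so $\partial I(U)=\partial K(U)$.

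Conversely, suppose that $I\in\Lcal(R,S)$ and that $\partial I$ and $\partial K$ agree at all faithful $U$. For these $U$ we have $I_U=K_U$, so all composition factors of $(I+K)/K$ are unfaithful. A product of their annihilators is a nonzero ideal of $S$, and therefore contains a unit $b$. Then $Ib\subseteq K$, so $I$ is finitely generated over $R$.
\end{proof}

\begin{remark}\label{faithful}
The proof of (c) shows that, for connected $R$ and $S$, a lattice $I$ is a fractional $(R,S)$-ideal if and only if $f_I$ sends faithful modules to faithful modules. A bounded HNP ring has no faithful simple modules, so $\Lcal(R,S)=\Ical(R,S)$ if in addition $S$ is bounded.
\end{remark}

\begin{example}
In Example \ref{ex-matrix}, regard $S$ as an $(S,R)$-lattice. Its divisor is $-[S/R]=-V$, where $V=R/J$. The simple $S$-module has rank $2$, so the second coordinates of $\Sigma_S(V)$ are the odd integers. Thus $0_R\notin\Div(S,R)$, and this is the morphism that caused the contradiction in Proposition \ref{no-go}.
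\end{example}

\begin{example}
Let $S$ be the first Weyl algebra over a field $k$ of characteristic $0$, and let $R=\I_S(xS)=k+xS$. The only nonzero proper ideal of $R$ is $xS$, and it is idempotent. So $W=R/xS$ is the only unfaithful simple module, it has rank $1$, and $W^-$ is faithful. We have
\[ \Sigma_R(W)=\{(W,0),(W^-,1)\},\qquad\Sigma_R(W^-)=\{(W,-1),(W^-,0)\}, \]
and $\Sigma_R(U)=\{(U,0)\}$ for all other $U$. Hence $\Div(R,R)$ consists of the four divisors $0$, $W$, $-W^-$, and $W-W^-$. The first three are monotone, and they belong to the lattices $R$, $xS$, and $S$. Only $R$ and $xS$ are finitely generated on the left.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overrings and Subrings}

Theorem \ref{thm-image} names two obstructions to a divisor coming from a lattice. A failure of monotonicity can be removed by enlarging $S$, and a failure of admissibility by shrinking $R$. In this section, we will prepare both steps and show that they stay within a class of connected rings. The first two lemmas are versions of known facts (see \cite[\S\S 20, 27]{LR}), which we prove in the form needed.

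\begin{lemma}\label{towers}
\leavevmode
\begin{enumerate}
\item If $T$ is an overring of $S$ that kills neither $U$ nor $U'$, then $U\otimes T$ and $U'\otimes T$ lie in the same tower if and only if $U$ and $U'$ do.
\item For $I\in\Lcal(R,S)$, the map $f_I$ sends each tower into a tower.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{string}, the positions of the $(S,S_{U'})$-lattices form the string through $(U',0)$. So $U$ lies in the tower of $U'$ if and only if $f_L=U$ for such a lattice $L$. By Lemma \ref{morita}, this means that $\Lcal(S_U,S_{U'})\neq\emptyset$. The last condition involves only the rings $S_U$ and $S_{U'}$, so (a) follows from Lemma \ref{local}(b).

For (b), take $L\in\Lcal(S,S_{U'})$ with $f_L=U$. The positions of $IL$ and $I_{U'}$ lie on one string, and their first coordinates are $f_I(U)$ and $f_I(U')$.
\end{proof}

\begin{lemma}\label{overring}
Let $\V\subseteq\M_S$ be a finite set containing no entire tower, and let $T=S(\V)$. Then $T$ is connected to $S$. If all members of $\V$ are unfaithful, then $T\in\Ical(S,T)$.
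\end{lemma}

\begin{proof}
Let $W\in\M_S$ be unfaithful with $W^-\neq W$, and put $\mm=\mm_W$. We first treat $\V=\{W\}$ and $\V=\{W^-\}$.

By Lemma \ref{pred}, the image of $f_\mm$ is $\M_S\setminus\{W\}$. Proposition \ref{formula}(c) and Lemma \ref{local}(b) then give $O_l(\mm)=S(\{W\})$. Thus $T=S(\{W\})$ satisfies $Tb\subseteq S$ for any unit $b\in\mm$, so $T\in\Ical(S,T)$.

Now let $T=S(\{W^-\})$. For $U\neq W^-$ we have $T\subseteq S_U$, and so $\mm T\subseteq\mm S_U$. In particular, $\mm T\subseteq\mm S_W$. Since $\mm S_W$ is a right ideal of $S_W$, it is contained in its left order. Therefore,
\[ \mm T\subseteq O_l(\mm S_W)=S_{W^-}=\mm S_{W^-}. \]
Lemma \ref{local}(a) gives $\mm T=\mm$, that is, $\mm\in\Ical(S,T)$.

In general, every member of $\V$ is of the form $W$ or $W^-$ as above, and of the form $W$ if it is unfaithful. Kill one member, and call the resulting ring $T_1$. By Lemma \ref{towers}(a), the remaining members give a set of simple $T_1$-modules containing no entire tower. If $T_1\in\Ical(S,T_1)$, then unfaithful members remain unfaithful, by Remark \ref{faithful} and $f_{T_1}(U\otimes T_1)=U$. Both claims now follow by induction on $|\V|$.
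\end{proof}

\begin{lemma}\label{subring}
Suppose that $\Lcal(R,S)\neq\emptyset$, and let $D\in\Div(S)$. There is an HNP ring $R_0\subseteq R$, connected to $R$, such that $D\in\Div(R_0,S)$.
\end{lemma}

\begin{proof}
Outside a finite set, $D$ agrees with the divisor of any given lattice. Also, every $(R,S)$-lattice is an $(R_0,S)$-lattice if $R_0\subseteq R$. So it suffices to treat one module $U$ for which $d=D(U)$ is not a second coordinate of $\Sigma_R(U)$, and to find $R_0$ and an $(R_0,S)$-lattice whose divisor has coefficient $d$ at $U$.

Suppose first that some second coordinate is less than $d$. Let $\pi_I(U)=(V,a)$ be the last point with $a<d$. Then $k=d-a$ satisfies $1\leq k<\rho(R,V)$. Take $A$ as in (F4), and put $R_0=\I_R(A)$. Then $AI\in\Lcal(R_0,S)$, and $\partial(AI)(U)=a+k=d$ by Proposition \ref{formula}(b).

Otherwise, the string has a first point $\pi_I(U)=(V,a)$, and $k=a-d\geq1$. Consider the simple left module $V^\dagger=\Ext^1_R(V,R)$. If its annihilator $\mm$ were nonzero, then (F5) would give $\mm^*/R\cong V^{(n)}$ with $n\geq1$. The $(R,S)$-lattice $\mm^*I$ would then have coefficient $a-n<a$ at $U$, which is impossible. So $V^\dagger$ is faithful. By (F4), there is a left ideal $A$ with $R/A\cong(V^\dagger)^{(k)}$, and
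\[ R_0=\{x\in R\mid Ax\subseteq A\} \]
is an HNP ring connected to $R$. We have $R_0A^*\subseteq A^*$ and $A^*/R\cong V^{(k)}$. Thus $A^*I\in\Lcal(R_0,S)$ and $\partial(A^*I)(U)=a-k=d$.
\end{proof}

Taking $R=S$ and applying Theorem \ref{thm-image}(b), we see in passing that the divisors of fractional right $S$-ideals are exactly the monotone divisors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Category, Functoriality, and Uniqueness}

We will first check that \eqref{circ} defines a category. Then we will use the previous section to reduce any other composition to divisors of lattices.

\begin{proof}[Proof of Theorem \ref{thm-category}\textup{(a)}]
Let $E\in\Div(R,S)$ and $K\in\Lcal(R,S)$. The maps $f_E$ and $f_K$ agree outside the support of $E-\partial K$, so $f_E$ has finite fibres. Hence $Y\circ E$ has finite support for every $Y\in\Div(R)$. Additivity is clear from \eqref{circ}.

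Let $D\in\Div(P,R)$ and $U\in\M_S$, and put $V=f_E(U)$. Choose $I\in\Lcal(R,S)$ and $J\in\Lcal(P,R)$ with $\pi_I(U)=(V,E(U))$ and $\pi_J(V)=(f_D(V),D(V))$. By Proposition \ref{formula}(b),
\[ \pi_{JI}(U)=\big(f_D(V),\,(D\circ E)(U)\big). \]
So $D\circ E\in\Div(P,S)$ and $f_{D\circ E}=f_D\circ f_E$. For $Y\in\Div(P)$, both $(Y\circ D)\circ E$ and $Y\circ(D\circ E)$ therefore have the coefficient
\[ E(U)+D(f_E(U))+Y\big(f_D(f_E(U))\big) \]
at $U$. The divisor $0=\partial R\in\Div(R,R)$ has $f_0=\mathrm{id}$, so it is an identity. Finally, $\partial$ is a functor by Proposition \ref{formula}(b), and it is faithful by Theorem \ref{thm-image}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-category}\textup{(b)}]
For $D\in H(R,S)$, write
\[ \phi^R_D(Y)=Y\diamond D-D. \]
This is an additive map $\Div(R)\to\Div(S)$. By \eqref{max-ideal}, every simple module of a ring in $\Ccal$ is the divisor of a lattice between rings in $\Ccal$, and so is a morphism. Hence identities between the maps $\phi$ can be checked on such morphisms. Functoriality and Proposition \ref{product} give
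\begin{equation}\label{phi-lattice}
\phi^R_{\partial I}(Y)=Y\otimes I\qquad\text{for }I\in\Lcal(R,S).
\end{equation}
Associativity gives
\begin{equation}\label{phi-assoc}
\phi^P_{D\diamond E}=\phi^R_E\circ\phi^P_D\qquad\text{for }D\in H(P,R),\ E\in H(R,S).
\end{equation}

First, we will show that a monotone $D\in H(R,S)$ is the divisor of an $(R,S)$-lattice. By Lemma \ref{subring} and Theorem \ref{thm-image}(b), there are a ring $R_0\subseteq R$ in $\Ccal$ and $I\in\Lcal(R_0,S)$ with $D=\partial I$. The lattice $R\in\Lcal(R_0,R)$ has divisor $0\in H(R_0,R)$, and $0\diamond D=D$ by additivity. From \eqref{phi-lattice} and \eqref{phi-assoc} we get
\[ Y\otimes I=\phi^{R_0}_D(Y)=\phi^R_D(Y\otimes R)\qquad\text{for }Y\in\Div(R_0). \]
So if $R$ kills $V\in\M_{R_0}$, then $V\otimes I=0$, and $V$ is not a value of $f_I$. By Lemma \ref{local}(b) and Proposition \ref{formula}(c), this means that $R\subseteq O_l(I)$. Thus $I\in\Lcal(R,S)$.

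Second, let $D\in H(R,S)$ be arbitrary, let $U\in\M_S$, and fix $K\in\Ical(R,S)$. Consider the finitely many towers that contain $U$ or meet the support of $D-\partial K$. Let $T$ be an overring of $S$ that kills all but one member of each of these towers, kills nothing else, and does not kill $U$. By Lemma \ref{overring}, we have $T\in\Ccal$. Composing $D$ with $0=\partial T\in H(S,T)$ gives
\[ D\diamond0=D\otimes T\in H(R,T). \]
This divisor is monotone. Indeed, by Lemma \ref{towers}(a), a tower of $T$ either has a single member, in which case \eqref{monotone} is automatic, or is a tower on which $D\otimes T$ agrees with $\partial(KT)$.

By the first part, $D\otimes T=\partial I$ for some $I\in\Lcal(R,T)$. By \eqref{string-overring}, the point
\[ \pi_I(U\otimes T)=\big(f_I(U\otimes T),\,D(U)\big) \]
lies on $\Sigma_R(U)$. As $U$ was arbitrary, $D$ is admissible, and $f_D(U)=f_I(U\otimes T)$. Moreover, \eqref{phi-lattice} and \eqref{phi-assoc} give
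\begin{equation}\label{phi-final}
\phi^R_D(Y)\otimes T=Y\otimes I.
\end{equation}
Comparing coefficients at $U\otimes T$, we obtain $\phi^R_D(Y)(U)=Y(f_D(U))$. Hence $Y\diamond D=Y\circ D$.
\end{proof}

One may prefer to work only with fractional ideals, even for unbounded rings. For connected $R$ and $S$, let $\Div^{\mathrm f}(R,S)$ be the set of all $D\in\Div(R,S)$ such that $f_D$ sends faithful modules to faithful modules. These sets form a subcategory. By Theorem \ref{thm-image} and Remark \ref{faithful}, their monotone members are exactly the divisors of fractional ideals.

\begin{proposition}\label{frac-unique}
Let $H(R,S)=\Div^{\mathrm f}(R,S)$ for $R,S\in\Ccal$. Then $\circ$ is the only composition that satisfies \textup{(C1)} and \textup{(C2)} and makes $\partial$ a functor on fractional ideals.
\end{proposition}

\begin{proof}
Since \eqref{max-ideal} provides fractional ideals, \eqref{phi-assoc} still holds, and so does \eqref{phi-lattice} for $I\in\Ical(R,S)$. Given $D$ and $U$, choose $T$ as in the previous proof, except that faithful modules are never killed. Then $T\in\Ical(S,T)$ by Lemma \ref{overring}, so $E=D\otimes T$ lies in $\Div^{\mathrm f}(R,T)$.

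A faithful simple $S$-module remains faithful over $T$, because a nonzero ideal of $T$ meets $S$ nontrivially. So the only new case in checking that $E$ is monotone is a tower $\{W,W^-\}$ of $T$ with $W^-$ faithful. Choose $J\in\Lcal(R,T)$ with $\partial J(W)=E(W)$. Since $E(W^-)$ is the largest second coordinate of $\Sigma_R(W^-)$, we have
\[ E(W)=\partial J(W)\leq\partial J(W^-)+\rho(T,W)\leq E(W^-)+\rho(T,W). \]
Thus $E=\partial I$ for some $I\in\Ical(R,T)$. Now \eqref{phi-final} holds and determines $(Y\diamond D)(U)$ as before.
\end{proof}

\begin{remark}
It is possible to keep all divisors if one gives up the left unit law. Let $R$ and $S$ be connected, and let $D\in\Div(S)$. Define $\lfloor D\rfloor_R\in\Div(R,S)$ by replacing each $D(U)$ with the largest second coordinate of $\Sigma_R(U)$ not exceeding it, or with the smallest second coordinate if there is none. Put
\[ Y\bullet D=Y\circ\lfloor D\rfloor_R\qquad\text{for }Y\in\Div(R). \]
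This extends $\circ$. For $E\in\Div(R,S)$, Proposition \ref{formula}(b) gives $\Sigma_P(U)=\Sigma_P(f_E(U))+E(U)$, and hence $\lfloor Y\circ E\rfloor_P=\lfloor Y\rfloor_P\circ E$. Together with the associativity of $\circ$, this shows that $\bullet$ is associative. However, $0_R\bullet D=D$ holds only for admissible $D$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotone Maps}

It remains to put coordinates on the strings. Let $B$ and $\Ccal$ be as in Theorem \ref{thm-model}. For each tower $\tau$ of $B$, choose $U_\tau\in\tau$ and put $\Lambda_\tau=B_{U_\tau}$. For $R\in\Ccal$, define
\[ X_\tau(R)=\{\partial L\mid L\in\Lcal(R,\Lambda_\tau)\}\subseteq\Z. \]
By \eqref{string-overring}, this is the set of second coordinates of $\Sigma_R(U_\tau)$. For $x\in X_\tau(R)$, let $V^R_{\tau,x}$ be the corresponding first coordinate. These modules form a tower $\tau_R$ of $R$.

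\begin{lemma}\label{coordinates}
The map $\tau\mapsto\tau_R$ is a bijection from the towers of $B$ to the towers of $R$, and it preserves the type of a tower. We have $X_\tau(R)+r_\tau=X_\tau(R)$, and $V^R_{\tau,x}=V^R_{\tau,y}$ if and only if $x-y\in r_\tau\Z$.
\end{lemma}

\begin{proof}
Take $K\in\Lcal(R,B)$ and $K'\in\Lcal(B,R)$. By Lemma \ref{towers}(b), $f_K$ and $f_{K'}$ induce maps on towers, and the first one is $\tau\mapsto\tau_R$. For $U\in\M_B$, both $\pi_{K'K}(U)$ and $(U,0)$ lie on $\Sigma_B(U)$, so $f_{K'K}$ preserves every tower. The same holds for $f_{KK'}$. Thus the two induced maps are mutually inverse.

Write $\Lambda=\Lambda_\tau$. Let $r$ be the rank of its simple module if that module is unfaithful, and let $r=0$ otherwise. By Theorem \ref{string}, the divisors of the $(\Lambda,\Lambda)$-lattices form the set $r\Z$. For $L\in\Lcal(R,\Lambda)$ and $G\in\Lcal(\Lambda,\Lambda)$ we have $\pi_{LG}=\pi_L+\partial G$. Conversely, if $f_L=f_{L'}$, then $L'=LG$ for $G=L^{-1}L'\in\Lcal(\Lambda,\Lambda)$. This proves the last two claims with $r$ in place of $r_\tau$.

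If $r>0$, the string is infinite, so $\tau_R$ is a cycle tower. The distance between consecutive occurrences of a module is then both $r$ and the sum of the ranks in $\tau_R$. If $r=0$, no module is repeated, so $\tau_R$ is faithful. Since $r$ does not depend on $R$, taking $R=B$ shows that $r=r_\tau$ and that the type is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-model}]
(a) For $D\in\Div(S)$, define maps $F^D_\tau\colon X_\tau(S)\to\Z$ by
\[ F^D_\tau(x)=x+D(V^S_{\tau,x}). \]
By Lemma \ref{coordinates}, this is a bijection from $\Div(S)$ onto the families of maps that commute with translation by $r_\tau$ and are inclusions for almost all $\tau$.

Let $L\in\Lcal(S,\Lambda_\tau)$ have position $(V,x)$. For $I\in\Lcal(R,S)$ we have $\pi_{IL}=\pi_I(V)+x$, so
\[ \Sigma_R(V)+x=\Sigma_R(U_\tau). \]
Hence $D$ is $R$-admissible if and only if each $F^D_\tau$ takes values in $X_\tau(R)$. In this case $f_D(V^S_{\tau,x})=V^R_{\tau,y}$ for $y=F^D_\tau(x)$, and \eqref{circ} becomes
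\[ F^{Y\circ D}_\tau=F^Y_\tau\circ F^D_\tau. \]
If $V$ is unfaithful, the element of $X_\tau(S)$ following $x$ is $x+\rho(S,V)$, and its module is $V^-$. If $V$ is faithful, $x$ is the largest element. So $D$ is monotone if and only if all $F^D_\tau$ are nondecreasing.

Applying this to one lattice in each direction gives $X_\tau(R)=X_\tau(S)$ for almost all $\tau$. Thus almost all $F^D_\tau$ are identity maps. The assertions now follow from Theorem \ref{thm-image}, Theorem \ref{thm-category}(a), and Remark \ref{faithful}.

(b) The conditions are necessary by Lemma \ref{coordinates} and the previous paragraph. Let $(X_\tau)_\tau$ satisfy them. Up to translation by $r_\tau$, there are only finitely many pairs $(\tau,d)$ with $d\in X_\tau\setminus X_\tau(B)$. Apply Lemma \ref{subring} successively to the divisors $d\,U_\tau\in\Div(B)$. Since the sets $X_\tau(R)$ can only grow when $R$ shrinks, we obtain $R_0\in\Ccal$ with $X_\tau(R_0)\supseteq X_\tau$ for all $\tau$. Equality holds for almost all $\tau$, so
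\[ \V=\{V^{R_0}_{\tau,x}\mid\tau\text{ a tower of }B,\ x\in X_\tau(R_0)\setminus X_\tau\} \]
is finite. It contains no entire tower, because each $X_\tau$ is nonempty and invariant under translation by $r_\tau$. By Lemma \ref{overring}, the ring $R=R_0(\V)$ lies in $\Ccal$. By Lemmas \ref{local}(b) and \ref{morita}, an $(R_0,\Lambda_\tau)$-lattice $L$ is an $(R,\Lambda_\tau)$-lattice if and only if $f_L\notin\V$. Hence $X_\tau(R)=X_\tau$ for all $\tau$.
\end{proof}

\begin{remark}
Take $R=S$ in Theorem \ref{thm-model}, and number the points of each $X_\tau(R)$ consecutively. The monoid of fractional two-sided ideals becomes a restricted product over the towers. A cycle tower of length $n$ contributes the nondecreasing maps $F\colon\Z\to\Z$ with $F(x+n)=F(x)+n$. A faithful tower of length $n$ contributes the nondecreasing self-maps of $\{1,\dots,n\}$ that fix $n$. This is a description by functions of the kind found by Rump and Yang \cite{RY,Ru}. The ranks $\rho(R,V)$ only fix the spacing of the points of $X_\tau(R)$, and this spacing is lost in the renumbering.
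\end{remark}

\end{document}
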